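\documentclass[11pt]{article}
\title{\textbf{On the local curvature estimate for stationary Einstein-Maxwell-Klein-Gordon fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\maketitle

\begin{abstract}
We give a direct proof, by the maximum principle, of B.-L. Chen's local curvature estimate for four-dimensional stationary Einstein-Maxwell-Klein-Gordon fields. It needs no blow-up argument, harmonic coordinates or elliptic regularity. It also shows that the hypothesis on the Poynting vector and the mass term in the estimate can both be dropped.
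\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of Chen \cite{Chen2}. That theorem extends to matter fields a curvature estimate for stationary vacuum spacetimes, which is due to Anderson \cite{A} in the chronological case and to Chen \cite{Chen1} in general.

Consider a 4-d spacetime $(M,g_M)$, a 2-form $F$ and a field $\phi$ with values in $\mathbb R$ or $\mathbb R^2$, all smooth. The Einstein-Maxwell-Klein-Gordon system is
\begin{equation}\label{EMKG}
\begin{split}
&Ric(g_M)-\tfrac R2 g_M+\Lambda g_M
=\kappa\big(F_{\alpha\gamma}F_\beta{}^{\gamma}-\tfrac14|F|^2g_{\alpha\beta}\big)\\
&\hspace{3.5cm}+\kappa'\big[d\phi\otimes d\phi-\tfrac12(|d\phi|^2+\mu^2|\phi|^2)g_M\big],\\
&dF=d\ast^4F=0,\qquad \triangle_{g_M}\phi=\mu^2\phi,
\end{split}
\end{equation}
where $|F|^2=F_{\alpha\beta}F^{\alpha\beta}$ and $\Lambda,\kappa,\kappa',\mu=m/\hbar$ are real constants. Given a timelike Killing field $X$, a solution is called inheriting if
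\begin{equation}\label{inh}
\mathcal L_XF=0,\qquad d\phi(X)=0.
\end{equation}
Put $u=\sqrt{-g_M(X,X)}$ and $X^\ast=g_M(X,\cdot)$. Distances and curvature are measured in the Riemannian metric
\[
\hat g=g_M+2u^{-2}X^\ast\otimes X^\ast ,
\]
whose balls are denoted by $\hat B(p,a)$. We prove the following estimate.

\begin{thm}\label{main}
Suppose $(g_M,F,\phi)$ solves (\ref{EMKG}) and (\ref{inh}) for a timelike Killing field $X$, with $\Lambda\ge0$, $\kappa\le0$ and $\kappa'\ge0$. If $\hat B(p_0,a)$ has compact closure in $M$, then
\begin{equation}\label{est}
\sup_{\hat B(p_0,a/2)}|Rm(g_M)|_{\hat g}\le Ca^{-2},
\end{equation}
where $C$ is a universal constant.
\end{thm}

This contains Theorem 1.1 of \cite{Chen2}. There one assumes in addition that the Poynting vector satisfies $|\kappa|u^{-2}|E\wedge B|_{\hat g}\le a^{-2}$ on the ball, where $E=i_XF$ and $B=i_X\ast^4F$, and the bound obtained is $\delta\mu^2+C_\delta a^{-2}$ for each $0<\delta<1$. Likewise, the following corollary is Theorem 1.2 of \cite{Chen2} without its hypothesis $E\wedge B\equiv0$.

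\begin{thm}\label{flat}
A geodesically complete 4-d spacetime that solves (\ref{EMKG}) and (\ref{inh}) for a timelike Killing field, with $\Lambda\ge0$, $\kappa\le0$ and $\kappa'\ge0$, is flat.
\end{thm}

The proof in \cite{Chen2} shows that a certain energy density is $\hat g$-subharmonic when $E\wedge B\equiv0$. The estimate is then obtained by contradiction. One rescales a sequence of solutions, lifts it to tangent spaces, constructs harmonic coordinates, bootstraps to a smooth limit, and applies the strong maximum principle to the limit.

We keep Chen's idea of applying $\hat\triangle$ to an energy density, and his treatment of the scalar potential. The new point is to give $|d\log u|^2$ the weight $5$ where the twist and the electromagnetic field have the weight $4$. This leads to a function $h$ that controls all the fields and satisfies
\[
\hat\triangle h\ge ch^2
\]
pointwise, whatever the Poynting vector is. One application of the maximum principle bounds $h$, and a second bounds the curvature.

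\begin{rem}
Direct maximum principle arguments were given for static spacetimes by Case \cite{Ca}, Reiris \cite{Re} and Chen \cite{Chen1}, \cite[Section 3]{Chen2}. We do not revisit those results. Cortier and Minerbe \cite{CM} gave such an argument for the rigidity of stationary vacuum spacetimes. They also use a weighted sum of $|d\log u|^2$ and the squared twist, but they work in a conformal metric on the orbit space, which they assume to be complete.
\end{rem}

Sections 2.1 and 2.2 reduce (\ref{EMKG}) to three dimensions. Section 2.3 proves the inequality for $h$, and Section 2.4 deduces the two theorems.

\section{4-d Einstein-Maxwell-Klein-Gordon equations}

\subsection{Preliminaries}

Near any point there are coordinates in which $X=\partial_t$ and
\[
g_M=g-\nu^2,\qquad \hat g=g+\nu^2,\qquad \nu=u(dt+\theta),
\]
where $u$, the spatial 1-form $\theta$ and the 3-d metric $g$ do not depend on $t$. The symbols $\nabla$, $\dv$, $\ast$ and the dot product refer to $g$, which we use to identify vectors with 1-forms. The dot product is extended complex bilinearly, and norms are Hermitian. Latin indices refer to a $g$-orthonormal frame and are summed when repeated. We write $\nabla\xi(U,V)=(\nabla_U\xi)(V)$ and $(\xi\wedge\zeta)_{jk}=\xi_j\zeta_k-\xi_k\zeta_j$. The letters $c,C$ denote positive universal constants.

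Set $N=u^{-1}X$ and
\begin{equation}\label{vw}
v=d\log u,\qquad w=\tfrac12u\ast d\theta,\qquad\text{so that}\qquad d\nu=v\wedge\nu+2\ast w.
\end{equation}
Define also
\[
\dv_u\xi=\dv\xi+v\cdot\xi,\qquad L=(\nabla_j+v_j)\nabla_j,\qquad S=Ric(g)-\nabla v.
\]
Both $g_M$ and $\hat g$ have volume density $u\sqrt{\det g}$, and on $t$-independent functions $\triangle_{g_M}=\hat\triangle=L$.

We use the standard curvature formulas for the metrics $g+\varepsilon\nu^2$, $\varepsilon=\pm1$ (see, for example, \cite[Sections 2.2 and 2.3]{Chen1}). The Ricci tensor is
\begin{equation}\label{KK}
\begin{split}
Ric_\varepsilon(N,N)&=2|w|^2-\varepsilon\dv_uv,\\
Ric_\varepsilon(N,\cdot)|_{X^\perp}&=\varepsilon\ast(dw+2v\wedge w),\\
Ric_\varepsilon|_{X^\perp}&=S-v\otimes v-2\varepsilon(|w|^2g-w\otimes w).
\end{split}
\end{equation}
In an orthonormal frame containing $N$, the components of the full curvature tensor are linear combinations of those of $Rm(g)$, $\nabla v$, $\nabla w$ and of quadratic terms in $v,w$. Thus
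\begin{equation}\label{Rm}
|Rm(g_M)|_{\hat g}\le C\big(|Rm(g)|+|\nabla v|+|\nabla w|+|v|^2+|w|^2\big).
\end{equation}

Let $\xi$ be a 1-form with values in a bundle with connection $D$ and curvature $\Theta$. The Ricci identity and the product rule give
\[
D_jD_k\xi_j=D_kD_j\xi_j+R_{kj}\xi_j+\Theta_{jk}\xi_j,\qquad
v_jD_k\xi_j=D_k(v_j\xi_j)-(\nabla_kv_j)\xi_j.
\]
Adding them, we get the Weitzenb\"ock formula
\begin{equation}\label{Wei}
\begin{split}
(D_j+v_j)D_j\xi_k={}&D_k\big((D_j+v_j)\xi_j\big)+(D_j+v_j)(D_j\xi_k-D_k\xi_j)\\
&+S_{kj}\xi_j+\Theta_{jk}\xi_j.
\end{split}
\end{equation}
For an ordinary 1-form, $D=\nabla$, $\Theta=0$, and the left side is $L\xi_k$.

\subsection{Field equations}

After replacing $F$ by $\sqrt{-\kappa/2}\,F$ and $\phi$ by $\sqrt{\kappa'}\phi$, we may assume $\kappa=-2$ and $\kappa'=1$. This is also valid when $\kappa$ or $\kappa'$ vanishes. The Einstein equation becomes
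\begin{equation}\label{Ein}
Ric(g_M)=-2\big(F_{\alpha\gamma}F_\beta{}^\gamma-\tfrac14|F|^2g_{\alpha\beta}\big)+d\phi\otimes d\phi+Wg_M,
\end{equation}
where $W=\Lambda+\frac12\mu^2|\phi|^2\ge0$.

Write $F=e\wedge\nu+\ast b$ with $t$-independent spatial 1-forms $e,b$. By (\ref{vw}),
\[
dF=(de+v\wedge e)\wedge\nu+\ast(\dv b-2w\cdot e).
\]
Up to sign, $\ast^4F$ is obtained by replacing $(e,b)$ with $(b,-e)$. So Maxwell's equations are
\begin{equation}\label{Max}
de=-v\wedge e,\quad db=-v\wedge b,\quad \dv e=-2w\cdot b,\quad \dv b=2w\cdot e.
\end{equation}
The opposite signs in the last two equations matter below. (In \cite[(2.9)]{Chen2} the corresponding equations are printed with the same sign.)

Put
\[
H=e+ib,\qquad q=2|w|^2+|H|^2,\qquad P=v\otimes v+w\otimes w+e\otimes e+b\otimes b.
\]
We have $|F|^2=2(|b|^2-|e|^2)$, $i_NF=-e$, and $i_VF=e(V)\nu+i_V\ast b$ for $V\perp X$. Hence (\ref{Ein}) reads
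\begin{equation}\label{comp}
\begin{split}
Ric_{-1}(N,N)&=-|H|^2-W,\\
Ric_{-1}(N,\cdot)|_{X^\perp}&=2\ast(e\wedge b),\\
Ric_{-1}|_{X^\perp}&=2e\otimes e+2b\otimes b+(W-|H|^2)g+d\phi\otimes d\phi.
\end{split}
\end{equation}
Also $\dv(u^{-1}w)=0$, because $d\theta$ is closed. Together with (\ref{KK}) and (\ref{Max}), this gives
\begin{equation}\label{sys}
\begin{aligned}
dv&=0,&\qquad \dv_uv&=-q-W,\\
dw&=-2v\wedge w-2e\wedge b,& \dv_uw&=2v\cdot w,\\
dH&=-v\wedge H,& \dv_uH&=(v+2iw)\cdot H,
\end{aligned}
\end{equation}
and
\begin{equation}\label{S}
S=2P-v\otimes v+(W-q)g+d\phi\otimes d\phi,\qquad L\phi=\mu^2\phi.
\end{equation}

We collect the fields in
\[
Z=(v,\ w,\ e,\ b,\ d\phi,\ \mu\phi,\ \sqrt\Lambda).
\]
Note that $W$ is a quadratic form in $Z$ with universal coefficients. Comparing the two signs of $\varepsilon$ in (\ref{KK}) and using (\ref{comp}), we find
\begin{equation}\label{hatRic}
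|Ric(\hat g)|_{\hat g}\le C|Z|^2.
\end{equation}
As tensors on $X^\perp$, the metric $g$ and the entries of $Z$ do not depend on the chart, except that $w$ and $b$ change sign with the orientation. So the squared norms of these entries and of their derivatives are smooth functions on all of $M$. No global orbit space is needed.

\subsection{A Bochner formula}

Let $G=v+iw$. Consider the $\mathbb C^2$-valued 1-form $Y$ and the connection $D=\nabla+\mathcal A$ given by
\[
Y=\begin{pmatrix}G\\H\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}-2iw&\bar H\\-H&-iw\end{pmatrix}.
\]
The connection is unitary, since $\mathcal A$ is skew-Hermitian. The two components of $DY$ are
\begin{equation}\label{beta}
\beta_1=\nabla G-2iw\otimes G+\bar H\otimes H,\qquad
\beta_2=\nabla H-H\otimes G-iw\otimes H.
\end{equation}

The variables $G,H$ go back to Perj\'es \cite{P}. The connection comes from the known description of the reduced Einstein-Maxwell equations by harmonic maps into the complex hyperbolic plane; see \cite{We} for a spacelike Killing field and \cite{ACFR} for $\kappa<0$. The next lemma and Step 1 after it are a moving frame version of the Eells-Sampson formula \cite{ES}. We verify them directly. A dagger denotes the conjugate transpose.

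\begin{lem}\label{structure}
We have $D_jY_k=D_kY_j$ and $(D_j+v_j)Y_j=(-W,0)^T$. The curvature of $\mathcal A$ is
\begin{equation}\label{Theta}
\Theta=(Y^\dagger\wedge Y)\,\mathrm{Id}-Y\wedge Y^\dagger.
\end{equation}
\end{lem}

\begin{pf}
The two components of $dY+\mathcal A\wedge Y$ are $i(dw+2v\wedge w+2e\wedge b)$ and $dH+v\wedge H$, which vanish by (\ref{sys}). Those of $(D_j+v_j)Y_j$ are
\[
\dv_uG-2iv\cdot w+q=-W,\qquad \dv_uH-(v+2iw)\cdot H=0.
\]
Finally, (\ref{sys}) gives $-i\,dw=\bar G\wedge G+\bar H\wedge H=Y^\dagger\wedge Y$. So the diagonal entries of $\Theta=d\mathcal A+\mathcal A\wedge\mathcal A$ are
\begin{align*}
-2i\,dw-\bar H\wedge H&=Y^\dagger\wedge Y-G\wedge\bar G,\\
-i\,dw-H\wedge\bar H&=Y^\dagger\wedge Y-H\wedge\bar H.
\end{align*}
The lower left entry is $-dH-iw\wedge H=-H\wedge\bar G$. The remaining entry follows because both sides of (\ref{Theta}) are skew-Hermitian.
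\end{pf}

\begin{lem}\label{key}
There is a universal constant $\sigma>0$ such that
\[
h=5|v|^2+4|w|^2+4|H|^2+2\mu^2|\phi|^2+\Lambda+\sigma|d\phi|^2
\]
satisfies
\begin{equation}\label{Lh}
Lh\ge c\big(|\nabla Z|^2+|Z|^4\big).
\end{equation}
\end{lem}

\begin{pf}
Write $x=|v|^2$, $y=|w|^2$, $z=|H|^2$, so that $|Y|^2=x+y+z$ and $q=2y+z$. Put
\[
J=|v\cdot H|^2+|w\cdot H|^2,\qquad I=|d\phi(v)|^2-v\cdot dW.
\]
Since $v\cdot dW=\mu^2\langle\phi,d\phi(v)\rangle$, completing the square gives
\begin{equation}\label{I}
I\ge-\tfrac14\mu^4|\phi|^2.
\end{equation}

\emph{Step 1: the function $|Y|^2$.} Let $\tau=(-W,0)^T$. By (\ref{Wei}) and Lemma \ref{structure},
\[
\tfrac12L|Y|^2=|DY|^2+\re Y_k^\dagger D_k\tau+\langle S,P\rangle+\re Y_k^\dagger\Theta_{jk}Y_j.
\]
Here we used that the Hermitian matrix $K_{jk}=Y_j^\dagger Y_k$ has real part $P$. The definition of $\mathcal A$, (\ref{S}) and (\ref{Theta}) give, in turn,
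\begin{align*}
\re Y_k^\dagger D_k\tau&=-v\cdot dW+qW\ge-v\cdot dW,\\
\langle S,P\rangle&\ge2|P|^2-P(v,v)-q|Y|^2+|d\phi(v)|^2,\\
Y_k^\dagger\Theta_{jk}Y_j&=(K_{jk}-K_{kj})K_{kj}-K_{kj}K_{kj}+|Y|^4\\
&=|Y|^4-|P|^2+3|\im K|^2.
\end{align*}
Now $|Y|^4-q|Y|^2=x^2-y^2+xz-yz$, and
\begin{align*}
|P|^2-P(v,v)&=y^2+|e\otimes e+b\otimes b|^2+(v\cdot w)^2+|v\cdot H|^2+2|w\cdot H|^2\\
&\ge y^2+\tfrac12z^2+(v\cdot w)^2+J.
\end{align*}
Therefore
\begin{equation}\label{LY}
\tfrac12L|Y|^2\ge|DY|^2+x^2+xz-yz+\tfrac12z^2+(v\cdot w)^2+J+I.
\end{equation}
The right side has no $y^2$ term, and it contains the negative term $-yz$. The extra multiple of $|v|^2$ in $h$ repairs both defects.

\emph{Step 2: the function $|v|^2$.} Applying (\ref{Wei}) to $v$ and using (\ref{sys}) and (\ref{S}), we get
\[
\tfrac12Lx=|\nabla v|^2-v\cdot dq+x^2+2(v\cdot w)^2+2|v\cdot H|^2+(W-q)x+I.
\]
The trace of $\nabla v$ is $-(x+q+W)$, so
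\[
|\nabla v|^2\ge\tfrac13(x+2y+z)^2+\tfrac13W^2.
\]
To estimate $v\cdot dq$, let $s=\im[(v\cdot\bar H)(w\cdot H)]$, so that $2|s|\le J$. By (\ref{beta}),
\begin{align*}
\tfrac12v\cdot dy&=\im\nabla G(v,w)=\im\beta_1(v,w)+2(v\cdot w)^2-s,\\
\tfrac12v\cdot dz&=\re\nabla H(v,\bar H)=\re\beta_2(v,\bar H)+|v\cdot H|^2+s.
\end{align*}
It follows that
\begin{align*}
v\cdot dq&\le4|\beta_1|\sqrt{xy}+2|\beta_2|\sqrt{xz}+8(v\cdot w)^2+2|v\cdot H|^2-2s\\
&\le3|DY|^2+\tfrac43xy+\tfrac13xz+8(v\cdot w)^2+2|v\cdot H|^2+J.
\end{align*}
Hence
\begin{equation}\label{Lx}
\begin{split}
\tfrac12Lx\ge{}&\tfrac13(x+2y+z)^2+\tfrac13W^2-3|DY|^2\\
&+x^2-\tfrac{10}3xy-\tfrac43xz-6(v\cdot w)^2-J+I.
\end{split}
\end{equation}

\emph{Step 3: the sum.} Add four times (\ref{LY}) to (\ref{Lx}). Since $(v\cdot w)^2\le xy$ and $J\ge0$,
\begin{equation}\label{sum}
\tfrac12L(4|Y|^2+x)\ge|DY|^2+\tfrac13Q+\tfrac13W^2+5I,
\end{equation}
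where
\begin{align*}
Q&=16x^2+4y^2+7z^2-12xy+10xz-8yz\\
&=(3x-2y+2z)^2+(x-z)^2+6x^2+2z^2.
\end{align*}
The form $Q$ is positive definite, so $Q\ge c|Y|^4$. We also have $|\nabla Y|^2\le2|DY|^2+C|Y|^4$. By (\ref{I}), the term $5I$ is absorbed on adding the identity
\[
\tfrac12L(2\mu^2|\phi|^2+\Lambda)=2|\nabla(\mu\phi)|^2+2\mu^4|\phi|^2
\]
to (\ref{sum}). We obtain
\begin{equation}\label{h0}
L(h-\sigma|d\phi|^2)\ge c\big(|\nabla Y|^2+|\nabla(\mu\phi)|^2+|Y|^4+W^2\big),
\end{equation}
and neither side depends on $\sigma$.

Finally, $S\ge d\phi\otimes d\phi-2|Y|^2g$ by (\ref{S}). So (\ref{Wei}), applied to $d\phi$, gives
\begin{align*}
\tfrac12L|d\phi|^2&=|\nabla d\phi|^2+\mu^2|d\phi|^2+\langle S,d\phi\otimes d\phi\rangle\\
&\ge|\nabla d\phi|^2+\tfrac13|d\phi|^4-2|Y|^2|d\phi|^2\\
&\ge|\nabla d\phi|^2+\tfrac16|d\phi|^4-6|Y|^4.
\end{align*}
Add a small universal multiple of this to (\ref{h0}). Since $|Z|^2\le|Y|^2+|d\phi|^2+2W$, the result is (\ref{Lh}).
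\end{pf}

\subsection{Proof of Theorems \ref{main} and \ref{flat}}

We use the following form of the cutoff argument of Cheng and Yau \cite{CY}; compare \cite[Lemma 3.2]{Re}. The Ricci bound is allowed to depend on the function being estimated.

\begin{lem}\label{max}
Let $f\ge0$ be a smooth function on $M$, and let $A>0$. Suppose that $\hat B(p,1)$ has compact closure and that on this ball
\[
Ric(\hat g)\ge-A(1+f)\hat g,\qquad \hat\triangle f\ge A^{-1}f^2-A.
\]
Then $f(p)$ is bounded by a constant depending only on $A$.
\end{lem}

\begin{pf}
We may assume $f(p)>1$. Let $r=d_{\hat g}(p,\cdot)$ and $\eta=1-r^2$. The function $\eta^2f$ attains its maximum over the ball at some point $p_1$, and $f(p_1)>1$. Let $\gamma$ be a unit speed minimizing geodesic from $p$ to $p_1$. Along $\gamma$ we have $\eta\ge\eta(p_1)$, hence $f\le f(p_1)$, hence $Ric(\hat g)\ge-2Af(p_1)\hat g$.

Suppose first that $r^2$ is smooth near $p_1$. The Laplacian comparison theorem needs the Ricci bound only along $\gamma$. It gives $\hat\triangle r\le3/r+\sqrt{6Af}$ at $p_1$ if $p_1\ne p$. So, whether or not $p_1=p$,
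\[
\hat\triangle\eta\ge-8-2\sqrt{6Af},\qquad |d\eta|_{\hat g}^2\le4\qquad\text{at }p_1.
\]
At this point $\eta\,df=-2f\,d\eta$, and therefore
\[
0\ge\hat\triangle(\eta^2f)=\eta^2\hat\triangle f+2\eta f\hat\triangle\eta-6f|d\eta|_{\hat g}^2.
\]
Dividing by $f(p_1)>1$, we find
\begin{equation}\label{quad}
A^{-1}\eta^2f\le A+40+4\sqrt{6A\,\eta^2f}\qquad\text{at }p_1.
\end{equation}

If $p_1$ is a cut point of $p$, we use Calabi's barrier \cite{Cal}. For small $\epsilon>0$, the function $\epsilon+d_{\hat g}(\gamma(\epsilon),\cdot)$ is smooth near $p_1$, is at least $r$, and equals $r$ at $p_1$. Using it in place of $r$ and letting $\epsilon\to0$ gives (\ref{quad}) again.

In both cases (\ref{quad}) bounds $(\eta^2f)(p_1)$, which is at least $f(p)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The hypotheses and the conclusion are invariant under
\[
(g_M,F,\phi,\Lambda,\mu,a)\mapsto(\lambda^2g_M,\lambda F,\phi,\lambda^{-2}\Lambda,\lambda^{-1}\mu,\lambda a),\qquad\lambda>0,
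\]
so we may take $a=4$.

We first bound $Z$. Since $c|Z|^2\le h\le C|Z|^2$, (\ref{hatRic}) and (\ref{Lh}) give $Ric(\hat g)\ge-Ch\hat g$ and $\hat\triangle h\ge ch^2$. Lemma \ref{max}, applied to $h$ at each point of $\hat B(p_0,3)$, yields
\begin{equation}\label{Zbd}
h+|Z|+|Ric(\hat g)|_{\hat g}\le C\qquad\text{on }\hat B(p_0,3).
\end{equation}

To bound $\nabla Z$ we need only the general shape of the equations. Let $T_1\star T_2$ denote any bilinear expression whose coefficients in an oriented orthonormal frame are universal constants. By (\ref{sys}), the operators $d$ and $\dv_u$ send each of $v,w,e,b$ to an expression $Z\star Z$. By (\ref{S}), $S=Z\star Z$. Thus (\ref{Wei}) and $L\phi=\mu^2\phi$ give
\begin{equation}\label{LZ}
LZ=\mu^2\Pi Z+Z\star\nabla Z+Z\star Z\star Z,
\end{equation}
where $\Pi$ is the orthogonal projection onto the entries $(d\phi,\mu\phi)$.

In dimension three, $Rm(g)$ is a linear function of $Ric(g)=\nabla v+Z\star Z$. So on $\hat B(p_0,3)$,
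\begin{equation}\label{Rm3}
|Rm(g)|\le C(1+|\nabla Z|),\qquad |\nabla Rm(g)|\le C(|\nabla Z|+|\nabla^2Z|).
\end{equation}
Commuting derivatives gives
\[
L\nabla Z-\nabla LZ=Rm(g)\star\nabla Z+\nabla Rm(g)\star Z+\nabla v\star\nabla Z+v\star Rm(g)\star Z.
\]
We differentiate (\ref{LZ}) and use (\ref{Zbd}) and (\ref{Rm3}) to get
\[
|L\nabla Z-\mu^2\Pi\nabla Z|\le C(1+|\nabla Z|^2+|\nabla^2Z|).
\]
Take the inner product with $\nabla Z$. The mass contributes $\mu^2|\Pi\nabla Z|^2\ge0$, which we discard. By Young's inequality,
\begin{equation}\label{LdZ}
L|\nabla Z|^2\ge|\nabla^2Z|^2-C(1+|\nabla Z|^3)\qquad\text{on }\hat B(p_0,3).
\end{equation}

As in the Bernstein-type estimates of Shi \cite{Sh}, consider $f=(C_0+h)|\nabla Z|^2$, with a constant $C_0\ge1$ to be chosen. On $\hat B(p_0,3)$ we have $|dh|\le C|\nabla Z|$. So (\ref{Lh}) and (\ref{LdZ}) give
\[
Lf\ge c_1|\nabla Z|^4+C_0|\nabla^2Z|^2-C_1|\nabla Z|^2|\nabla^2Z|-CC_0(1+|\nabla Z|^3),
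\]
with universal constants $c_1,C_1,C$ independent of $C_0$. Choose $C_0=1+C_1^2/(2c_1)$. The first three terms then add up to at least $\frac12c_1|\nabla Z|^4$, and so
\[
\hat\triangle f=Lf\ge\tfrac14c_1|\nabla Z|^4-C\ge cf^2-C\qquad\text{on }\hat B(p_0,3).
\]
By (\ref{Zbd}), Lemma \ref{max} applies to $f$ at each point of $\hat B(p_0,2)$. Hence $|\nabla Z|\le C$ there. Now (\ref{Rm}), (\ref{Zbd}) and (\ref{Rm3}) show that $|Rm(g_M)|_{\hat g}\le C$ on $\hat B(p_0,2)$, which proves (\ref{est}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{flat}]
As in \cite{Chen2}, we use Theorem 3.3 of \cite{Chen1}, which does not involve the field equations: if a spacetime with a timelike Killing field is geodesically complete, then $\hat g$ is complete. Every $\hat g$-ball thus has compact closure. Letting $a\to\infty$ in (\ref{est}) gives $Rm(g_M)\equiv0$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{A} M. T. Anderson, On stationary vacuum solutions to the Einstein equations, Ann. Henri Poincar\'e 1 (2000), 977--994.

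\bibitem{ACFR} M. Azreg-A\"{\i}nou, G. Cl\'ement, J. C. Fabris and M. E. Rodrigues, Phantom black holes and sigma models, arXiv:1102.4093.

\bibitem{Cal} E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, Duke Math. J. 25 (1958), 45--56.

\bibitem{Ca} J. S. Case, The nonexistence of quasi-Einstein metrics, Pacific J. Math. 248 (2010), 277--284.

\bibitem{Chen1} B.-L. Chen, On stationary solutions to the vacuum Einstein field equations, arXiv:1606.00543.

\bibitem{Chen2} B.-L. Chen, On stationary solutions to the non-vacuum Einstein field equations, arXiv:1606.05774.

\bibitem{CY} S. Y. Cheng and S. T. Yau, Differential equations on Riemannian manifolds and their geometric applications, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CM} J. Cortier and V. Minerbe, On complete stationary vacuum initial data, arXiv:1402.0690.

\bibitem{ES} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, Amer. J. Math. 86 (1964), 109--160.

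\bibitem{P} Z. Perj\'es, Spinor treatment of stationary space-times, J. Math. Phys. 11 (1970), 3383--3391.

\bibitem{Re} M. Reiris, On static solutions of the Einstein-Scalar Field equations, arXiv:1507.04570.

\bibitem{Sh} W.-X. Shi, Deforming the metric on complete Riemannian manifolds, J. Differential Geom. 30 (1989), 223--301.

\bibitem{We} G. Weinstein, $N$-black hole stationary and axially symmetric solutions of the Einstein/Maxwell equations, arXiv:gr-qc/9412036.

\end{thebibliography}
\end{document}
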